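# Deterministic quantum benchmarks for pure multimode Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiribella and Adesso found the highest fidelity with which a classical strategy can transmit a randomly squeezed Gaussian state of one mode, when the strategy may discard runs. Teleporters and memories that work unconditionally need only beat strategies that never discard. We study this deterministic threshold for any number of modes and of input and output copies. For squeezed vacuum states we find it exactly, by constructing a measurement that reaches the probabilistic value in a single run. We also find it exactly for states with unknown squeezing and a uniformly random displacement. For the general Gaussian ensemble of Chiribella and Adesso we prove that it is always strictly below the probabilistic value. For one copy of one mode we determine it up to universal constant factors. As the squeezing distribution flattens it tends to zero, although the probabilistic threshold stays above 1/4.

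---

A teleporter or memory is certified as quantum when it outperforms every strategy that measures the input and prepares a new state from the result. The best average fidelity of such strategies is the classical fidelity threshold (CFT) [1], and it comes in two versions. The *deterministic* CFT $\mathcal F_{\rm det}$ refers to strategies that give an output in every run. The *probabilistic* CFT $\mathcal F_{\rm prob}\ge\mathcal F_{\rm det}$ also admits post-selection [2,3]. For an unconditional device, such as the Braunstein–Kimble teleporter [4], $\mathcal F_{\rm det}$ is the exact requirement, and $\mathcal F_{\rm prob}$ may ask for too much.

For coherent states with a Gaussian prior the two thresholds agree [3,5]. Deterministic thresholds have also been studied for squeezing along a known axis [6], and for a known squeezing degree with random phase and displacement [7]. Chiribella and Adesso [8] treated a single mode with unknown squeezing degree and phase. For squeezed vacua ($S$) and general pure Gaussian states ($G$), with priors of inverse widths $\beta$ (squeezing) and $\lambda$ (displacement), they obtained

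$$
\mathcal F^S_{\rm prob}=\frac{1+\beta}{2+\beta},\qquad 
\mathcal F^G_{\rm prob}=\frac{(1+\lambda)(1+\beta)}{(2+\lambda)(2+\beta)} .\tag{1}
$$

The best deterministic strategy they found for squeezed vacua, a square-root measurement, reaches the first value only as $\beta\to\infty$. Yang, Chiribella and Adesso [9] extended the probabilistic formula to many copies of generalized coherent states, and again compared it with square-root measurements. Recent work on multimode Gaussian states concerns the sample complexity of tomography [10] and cloning [11]. The covariant measurement used in [10] needs at least $2n+1$ copies of an $n$-mode state. To our knowledge the following question has remained open: *what is the threshold for Gaussian states with unknown squeezing when no run may be discarded?*

Here we address it for $n$ modes, $N$ input copies and $M$ output copies, with $n,N,M\ge1$ and real $\beta,\lambda>0$. We consider (a) squeezed vacua, (b) squeezed states with an independent, uniformly random displacement ($U$), and (c) the $n$-mode version of the ensemble $G$. In terms of

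$$
\Phi(b)=\prod_{1\le i\le j\le n}\frac{b+i+j-2}{b+M+i+j-2},\tag{2}
$$

we prove

$$
\mathcal F^S_{\rm det}=\mathcal F^S_{\rm prob}=\Phi(\beta+N),\tag{3a}
$$

$$
\mathcal F^U_{\rm det}=\Big(\frac{N}{N+M}\Big)^{n}\Phi(\beta+N-1),\tag{3b}
$$

$$
\mathcal F^U_{\rm det}\le\mathcal F^G_{\rm det}<\mathcal F^G_{\rm prob}=\Big(\frac{\lambda+N}{\lambda+N+M}\Big)^{n}\Phi(\beta+N).\tag{3c}
$$

The gap in (3c) can be large. For $N=M=1$ one has $\mathcal F^G_{\rm prob}>4^{-n}$, whereas

$$
\mathcal F^G_{\rm det}\le n\beta\,[\,7+\ln(1+\lambda)\,].\tag{4}
$$

In the setting of Ref. [8], $n=N=M=1$, this has the correct order for all parameters:

$$
\tfrac1{41}\min\{1,\beta\ln(2+\lambda)\}\le\mathcal F^G_{\rm det}\le12\min\{1,\beta\ln(2+\lambda)\}.\tag{5}
$$

The new results are those on $\mathcal F_{\rm det}$, except for the case $n=N=M=1$ of (3b), which follows from Ref. [7] by averaging over the squeezing degree. The values of $\mathcal F_{\rm prob}$ are what the general formula of Refs. [8,9] gives for these ensembles. We rederive them because we need the underlying operator identity for every real $\beta$. This also replaces the numerical step that Ref. [8] used for non-integer $\beta$.

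***Mathematical formulation of the benchmarks.***— A pure Gaussian state of $n$ modes is labelled by $x=(\alpha,Z)$, where $\alpha\in\mathbb C^n$ and $Z$ is a complex symmetric $n\times n$ matrix with $\|Z\|<1$:

$$
|x\rangle=\hat D(\alpha)|Z\rangle,\qquad |Z\rangle=h(Z)^{1/4}e^{\frac12\hat a^\dagger\cdot Z\hat a^\dagger}|0\rangle,\qquad h(Z)=\det(1-Z\bar Z).
$$

Its overlap with the vacuum is $|\langle0|x\rangle|^2=h(Z)^{1/2}e^{-q(x)}$, with $q(x)=|\alpha|^2-{\rm Re}(\bar\alpha\cdot Z\bar\alpha)$. The priors are

$$
p^S_\beta(dZ)=\frac{h(Z)^{\beta/2-1}\,dZ}{J(\beta)},\qquad 
p^G_{\lambda,\beta}(dx)=p^S_\beta(dZ)\Big(\frac\lambda\pi\Big)^nh(Z)^{1/2}e^{-\lambda q(x)}d^{2n}\alpha .\tag{6}
$$

For $n=1$ and $Z=e^{i\theta}\tanh s$ these are the priors of Ref. [8]. Hua's integral [12] gives the normalization

$$
J(b)\propto\prod_{1\le i\le j\le n}(b+i+j-2)^{-1},\tag{7}
$$

so that $\Phi(b)=J(b+M)/J(b)$. In case (b), $Z$ has law $p^S_\beta$ and $\alpha$ is independent of $Z$ and uniform in the ball $|\alpha|\le R$. We define $\mathcal F^U_{\rm det}$ as the limit of the deterministic CFT for $R\to\infty$.

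Alice measures $|x\rangle^{\otimes N}$ with operators $P_y\ge0$, and Bob prepares a state $\varrho_y$ that is compared with $|x\rangle^{\otimes M}$. The fidelity is

$$
\mathcal F=\frac{\sum_y{\rm Tr}[(P_y\otimes\varrho_y)\Omega]}{\sum_y{\rm Tr}[P_y\tau]},\qquad 
\tau=\int|x\rangle\langle x|^{\otimes N}dp,\quad \Omega=\int|x\rangle\langle x|^{\otimes(N+M)}dp .\tag{8}
$$

Its supremum over $\sum_yP_y\le I$ is $\mathcal F_{\rm prob}$, and its supremum over $\sum_yP_y=I$ is $\mathcal F_{\rm det}$. Continuous outcomes are allowed. They can be coarse-grained to countably many at arbitrarily small cost, by grouping output states that are close in trace norm.

The probabilistic optimum is reached by keeping only the runs in which Alice finds the vacuum [9]. This turns the prior into the posterior with parameters $(\lambda+N,\beta+N)$. Any other outcome is equally good if its posterior is the same distribution, recentred by a Gaussian unitary. The question is therefore whether *the prior is a mixture of recentred copies of this posterior*. We show that it is in case (a), and that it never is in case (c).

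***Case (a): Benchmark for squeezed vacuum states.***— Put $\sigma=n+(\beta+N)/2$. In Appendix B we construct a probability measure $m$ on squeezing matrices such that

$$
\int m(dW)\,|\det(1-\bar WZ)|^{-2\sigma}=h(Z)^{-N/2}\qquad\text{for all }Z.\tag{9}
$$

There is then a measurement that, on input $|Z\rangle^{\otimes N}$, gives the outcome $W$ with probability

$$
h(Z)^{N/2}|\det(1-\bar WZ)|^{-2\sigma}\,m(dW).\tag{10}
$$

Every outcome leaves the optimal posterior, centred at $W$. Preparing $|W\rangle^{\otimes M}$ then achieves (3a). The measurement does not depend on $M$, and it exists even for a single copy of arbitrarily many modes.

For $n=N=1$ it has a short description. Let $\sigma=(\beta+3)/2$ and write $(a)_k=a(a+1)\cdots(a+k-1)$. On the states of even photon number,

$$
P(dW)=m(dW)\,|f_W\rangle\langle f_W|,\qquad |f_W\rangle=\sum_{k\ge0}\frac{(\sigma)_k\,W^k}{\sqrt{k!\,(1/2)_k}}\,|2k\rangle .\tag{11}
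$$

Under $m$, the phase of $W$ is uniform and $|W|^2$ is the product of independent ${\rm Beta}(\frac12,\frac{\beta+2}2)$ and ${\rm Beta}(1,\frac{\beta+1}2)$ variables. Its moments are $\mathbb E|W|^{2k}=k!\,(1/2)_k/(\sigma)_k^2$, which is exactly the condition for (11) to resolve the identity. This measurement closes the gap left by the square-root measurement in Ref. [8], for every $\beta$.

***Case (b): Benchmark for uniformly displaced states.***— A standard interferometer that mixes the copies maps

$$
|\alpha,Z\rangle^{\otimes N}\mapsto|\sqrt N\alpha,Z\rangle\otimes|Z\rangle^{\otimes(N-1)} .\tag{12}
$$

Alice applies the measurement of case (a) to the last $N-1$ blocks and obtains $W$, with $W=0$ if $N=1$. She then measures the first block with the operators $(N/\pi)^n|\sqrt Nv,W\rangle\langle\sqrt Nv,W|\,d^{2n}v$. Bob prepares $|v,W\rangle^{\otimes M}$. Appendix C shows that this strategy is optimal and yields (3b). Thus the unknown displacement costs the coherent-state factor $[N/(N+M)]^n$, together with exactly one copy's worth of information on the squeezing.

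***Case (c): Benchmark for general Gaussian states.***— The fidelity of the last strategy does not depend on $\alpha$. It is therefore also achieved on the ensemble $G$, which gives the first inequality in (3c). The two ensembles differ even as $\lambda\to0$, because in $G$ the displacement is correlated with the squeezing.

For the strict inequality, we show in Appendix D that equality would force the prior to be a mixture of recentred posteriors. The Gaussian tails in $\alpha$ then force all the centres to have bounded squeezing. Such a mixture gives too little weight to strongly squeezed states.

The bound (4) has a simple origin. The random displacement adds noise to the squeezed quadrature, so that a copy with squeezing degree $s$ reveals the squeezing phase only to within about $e^{-s}$. Bob needs it to within about $e^{-2s}$. Strongly squeezed states therefore cannot be transmitted classically, and they dominate the prior for small $\beta$. A post-selecting strategy avoids the difficulty by discarding them. Appendix E proves (4) and (5).

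***Discussion.***— For squeezed vacua, (3a) shows that the benchmark of Ref. [8] cannot be relaxed for unconditional experiments. The entanglement found there to be necessary for the Braunstein–Kimble protocol is needed even against deterministic strategies.

For displaced states the requirement is lower than (1). With a twin beam of squeezing $r$, the protocol teleports a single-mode state with fidelity $e^r/(2\sqrt{\cosh^2s+\sinh^2r})$ [6,8]. At fixed $r$ its average vanishes as $\beta\to0$, so beating (1) requires $r\to\infty$. However, the fidelity is at least $1/2$ for $s\le r$, so its average is at least $\frac12[1-(\cosh r)^{-\beta}]$. By (4), one finite $r$, depending only on $\lambda$, beats the deterministic threshold for all sufficiently small $\beta$.

In summary, we have obtained exact deterministic benchmarks for two multimode Gaussian ensembles, and shown that post-selection strictly raises the benchmark for a third. We have not found the exact value of $\mathcal F^G_{\rm det}$. The constants in (4) and (5) are not optimized, and (4) improves numerically on (1) only for small $\beta$.

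---

# Supplemental Material

## Appendix A. Proof of the probabilistic values in Eqs. (3a) and (3c)

The argument is that of Ref. [8], with Aronszajn's product of reproducing kernels [13] in place of the Cartan product of representations.

Let $V_Z$ be the covariance matrix of $|Z\rangle$, normalized by $V_0=I$. Let $\delta\in\mathbb R^{2n}$ collect the real and imaginary parts of $\alpha-\alpha'$. The standard overlap formulas are

$$
|\langle x|x'\rangle|^2=|\langle Z|Z'\rangle|^2e^{-2\delta\cdot(V_Z+V_{Z'})^{-1}\delta},\qquad 
|\langle Z|Z'\rangle|^2=\frac{\sqrt{h(Z)h(Z')}}{|\det(1-\bar ZZ')|}.\tag{A1}
$$

Put $u=\alpha-Z\bar\alpha$ and

$$
|x)=\frac{|x\rangle}{\langle0|x\rangle}=e^{\frac12\hat a^\dagger\cdot Z\hat a^\dagger+u\cdot\hat a^\dagger}|0\rangle .
$$

We use $(Z,u)$ as complex coordinates for $x$. A Gaussian integral gives $(x|x')=\det(1-\bar ZZ')^{-1/2}e^{Q(x,x')}$, where $Q$ is antiholomorphic in $x$, holomorphic in $x'$, and $Q(x,x)=q(x)$. Gaussian unitaries act on the points $x$ transitively and holomorphically. They preserve the measure $h^{-n-1}dZ\,d^{2n}\alpha$ and both factors of $|\langle x|x'\rangle|^2$ in (A1).

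For $\kappa,b>0$, let $\mathcal B_{\kappa,b}$ be the Hilbert space of antiholomorphic functions in $L^2(p^G_{\kappa,b})$. Define

$$
K_{\kappa,b}(x,x')=\det(1-\bar ZZ')^{-n-\frac{b+1}2}e^{\kappa Q(x,x')},\qquad 
p^G_{\kappa,b}(dx|x')=\frac{|K_{\kappa,b}(x,x')|^2}{K_{\kappa,b}(x',x')}\,p^G_{\kappa,b}(dx).
$$

For squeezed vacua, set $u=0$, use $K_b(Z,Z')=\det(1-\bar ZZ')^{-n-b/2}$, and define $p^S_b(dZ|Z')$ in the same way. Everything in this appendix holds for them with the factors containing $\kappa$ or $\lambda$ omitted.

**Lemma 1.** *The measure $p^G_{\kappa,b}(\cdot|x')$ is the image of $p^G_{\kappa,b}$ under any Gaussian unitary taking $|0\rangle$ to $|x'\rangle$. The function $K_{\kappa,b}$ is the reproducing kernel of $\mathcal B_{\kappa,b}$.*

**Proof.** Write $K=K_{\kappa,b}$ and $p=p^G_{\kappa,b}$. Relative to the invariant measure, $p$ has density $c/K(x,x)$ for a constant $c$. Hence $p(\cdot|x')$ has density

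$$
c\,\frac{|K(x,x')|^2}{K(x,x)K(x',x')}=c\,|\langle Z|Z'\rangle|^{4n+2b+2}e^{-2\kappa\delta\cdot(V_Z+V_{Z'})^{-1}\delta}.\tag{A2}
$$

This is invariant when a Gaussian unitary acts on both arguments, which proves the first claim.

The measure $p$ is invariant under $(Z,u)\mapsto(e^{2i\phi}Z,e^{i\phi}u)$. By the mean value property, $\int\varphi\,dp=\varphi(0)$ for every integrable antiholomorphic $\varphi$. By the first claim, $\int\varphi\,dp(\cdot|x')=\varphi(x')$ whenever $\varphi$ is antiholomorphic and integrable for $p(\cdot|x')$. Apply this to $\varphi/K(\cdot,x')$ with $\varphi\in\mathcal B_{\kappa,b}$, which is integrable by the Cauchy–Schwarz inequality. The result is $\int\overline{K(x,x')}\varphi(x)\,p(dx)=\varphi(x')$. ∎

We record a consequence of Lemma 1 and (A2).

> (A3) Under $p^G_{\kappa,b}(\cdot|x')$, the matrix $Z$ has law $p^S_b(\cdot|Z')$. Given $Z$, the displacement is normal with mean $\alpha'$ and covariance $(V_Z+V_{Z'})/4\kappa$.

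From (6),

$$
\frac{p^G_{\lambda,\beta}(dx)}{(x|x)^N}=c_N\,p^G_{\lambda+N,\beta+N}(dx),\qquad 
c_N=\Big(\frac\lambda{\lambda+N}\Big)^n\frac{J(\beta+N)}{J(\beta)} .\tag{A4}
$$

Write $\mathcal B=\mathcal B_{\lambda+N,\beta+N}$ and $\mathcal B'=\mathcal B_{\lambda+N+M,\beta+N+M}$, with kernels $K$ and $K'$. Map the input space into $\mathcal B$ by

$$
(Tf)(x)=\sqrt{c_N}\,(x|^{\otimes N}f\rangle .
$$

By (A4), $T^\dagger T=\tau$.

Let $\mathcal H_M$ be the closed span of the states $|x\rangle^{\otimes M}$. Bob loses nothing by preparing states in $\mathcal H_M$. We identify $\psi\in\mathcal H_M$ with the function $\chi(x)=(x|^{\otimes M}\psi\rangle$, so that $\mathcal H_M$ has kernel $(x|x')^M$.

Since $K'=K\cdot(x|x')^M$, the map $K'(\cdot,x')\mapsto K(\cdot,x')\otimes(\cdot|x')^M$ extends to an isometry from $\mathcal B'$ into $\mathcal B\otimes\mathcal H_M$. Its adjoint is the multiplication map $\mu(\varphi\otimes\chi)=\varphi\chi$. Thus $\Pi=\mu^\dagger\mu$ is a projector.

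**Theorem 1.** *With $\mathcal F_*=c_{N+M}/c_N$,*

$$
\Omega=\mathcal F_*\,(T^\dagger\otimes I)\,\Pi\,(T\otimes I)\le\mathcal F_*\,\tau\otimes I,\tag{A5}
$$

*and $\mathcal F_{\rm prob}=\mathcal F_*$. This also holds for $N=0$.*

**Proof.** For any vector $\Psi$, Eq. (A4) with $N+M$ copies gives

$$
\langle\Psi|\Omega|\Psi\rangle=c_{N+M}\int\big|(x|^{\otimes(N+M)}\Psi\rangle\big|^2dp^G_{\lambda+N+M,\beta+N+M}=\mathcal F_*\|\mu(T\otimes I)\Psi\|^2 .
$$

This proves (A5). Inserting (A5) in (8) gives $\mathcal F\le\mathcal F_*$. Projecting on the vacuum and preparing the vacuum attains $\mathcal F_*$. ∎

By (7), $\mathcal F_*$ takes the values stated in (3a) and (3c).

## Appendix B. Proof of Eq. (3a): an optimal deterministic measurement

Put $\nu=N/2$, so that $\sigma=n+\beta/2+\nu$. Define $m$ as the law of the matrix $W$ produced as follows.

1. Draw $W_0$ from $p^S_{\beta+N}$. Let $X$ be the diagonal matrix of the eigenvalues of $W_0\bar W_0$.
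2. Independently, draw a real $n\times N$ matrix $H$ with density proportional to $\det(1-HH^T)^{(n+\beta-1)/2}$ on $\|H\|<1$. Let $y_1,\dots,y_n$ be the eigenvalues of $X^{1/2}HH^TX^{1/2}$.
3. Set $W=U\,{\rm diag}(\sqrt{y_1},\dots,\sqrt{y_n})\,U^T$, with $U$ Haar distributed on ${\rm U}(n)$.

For $n=N=1$ this is the measure in (11).

We use three classical facts. Let $\mathbf k$ run over the partitions with at most $n$ parts, let $C_{\mathbf k}$ be the zonal polynomials, and put $(a)_{\mathbf k}=\prod_j\big(a-\frac{j-1}2\big)_{k_j}$.

(i) [12,14] Under $Z\mapsto UZU^T$, the polynomials on symmetric matrices split into pairwise inequivalent irreducible spaces labelled by $\mathbf k$, of dimension $d_{\mathbf k}$. Their reproducing kernels $E_{\mathbf k}$ for the Fock inner product satisfy

$$
\det(1-\bar ZW)^{-a}=\sum_{\mathbf k}(a)_{\mathbf k}E_{\mathbf k}(Z,W),\qquad E_{\mathbf k}(W,W)=\frac{C_{\mathbf k}(W\bar W)}{|\mathbf k|!}.
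$$

For fixed $\|Z\|<1$ the series converges uniformly on $\|W\|\le1$.

(ii) [15] For real symmetric $A,B\ge0$, the average of $C_{\mathbf k}(AOBO^T)$ over $O\in{\rm O}(n)$ is $C_{\mathbf k}(A)C_{\mathbf k}(B)/C_{\mathbf k}(I)$.

(iii) [15] A standard Wishart matrix $S$ with $d$ degrees of freedom has $\mathbb E\,C_{\mathbf k}(S)=2^{|\mathbf k|}(d/2)_{\mathbf k}C_{\mathbf k}(I)$. This holds for real $d>n-1$ and for all positive integers $d$. In both cases it follows from (ii) by expanding $\mathbb E\,e^{{\rm Tr}AS}=\det(1-2A)^{-d/2}$ in zonal polynomials.

**Lemma 2.** *For all $Z,Z'$,*

$$
\int m(dW)\,\det(1-\bar ZW)^{-\sigma}\det(1-\bar WZ')^{-\sigma}=\det(1-\bar ZZ')^{-\nu}.\tag{B1}
$$

**Proof.** For a ${\rm U}(n)$-invariant probability measure $m'$, set $g_{\mathbf k}(m')=d_{\mathbf k}^{-1}\int E_{\mathbf k}(W,W)\,m'(dW)$. By (i) and Schur orthogonality, the left side of (B1), with $m'$ in place of $m$, equals

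$$
\sum_{\mathbf k}(\sigma)_{\mathbf k}^2\,g_{\mathbf k}(m')\,E_{\mathbf k}(Z,Z').\tag{B2}
$$

For $m'=p^S_{\beta+N}$, Lemma 1 says that this is $\det(1-\bar ZZ')^{-\sigma}$. Therefore $g_{\mathbf k}(p^S_{\beta+N})=1/(\sigma)_{\mathbf k}$.

Next, let $G$ be an $n\times N$ matrix of independent standard normal entries. Let $S'$ be an independent Wishart matrix with $2n+\beta$ degrees of freedom. Then $\Sigma=GG^T+S'$ is Wishart with $2\sigma$ degrees of freedom. The joint density of $(G,S')$ is proportional to $\det(S')^{(n+\beta-1)/2}e^{-{\rm Tr}\Sigma/2}$. Substituting $G=\Sigma^{1/2}H$ shows that $H$ is independent of $\Sigma$ and has the density of step 2.

The law of $B=HH^T$ is invariant under orthogonal conjugation. By (ii),

$$
\mathbb E\,C_{\mathbf k}(GG^T)=\mathbb E\,C_{\mathbf k}(\Sigma B)=\frac{\mathbb E\,C_{\mathbf k}(\Sigma)\;\mathbb E\,C_{\mathbf k}(B)}{C_{\mathbf k}(I)} .
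$$

By (iii), $\mathbb E\,C_{\mathbf k}(B)/C_{\mathbf k}(I)=(\nu)_{\mathbf k}/(\sigma)_{\mathbf k}$. Using (ii) once more,

$$
\mathbb E\,C_{\mathbf k}(W\bar W)=\mathbb E\,C_{\mathbf k}(XB)=\frac{(\nu)_{\mathbf k}}{(\sigma)_{\mathbf k}}\,\mathbb E\,C_{\mathbf k}(W_0\bar W_0).
$$

Hence $g_{\mathbf k}(m)=(\nu)_{\mathbf k}/(\sigma)_{\mathbf k}^2$. Then (B2) becomes $\sum_{\mathbf k}(\nu)_{\mathbf k}E_{\mathbf k}(Z,Z')$, which is the right side of (B1). ∎

**Theorem 2.** *There is a measurement with outcome law (10). Followed by the preparation of $|W\rangle^{\otimes M}$, it achieves the fidelity $\Phi(\beta+N)$.*

**Proof.** The right side of (B1) is $(Z|Z')^N$. So the map sending $|Z)^{\otimes N}$ to the function $W\mapsto\det(1-\bar WZ)^{-\sigma}$ extends to an isometry $Y$ from the closed span of the inputs into $L^2(m)$. For a measurable set $A$ define $P(A)=Y^\dagger1_AY$. Assign the orthogonal complement of the span to the outcome $W=0$. This is a normalized measurement with outcome law (10).

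By (A4), the joint law of input and outcome is

$$
c_N\,|K_{\beta+N}(Z,W)|^2\,p^S_{\beta+N}(dZ)\,m(dW)=c_N\,h(W)^{-\sigma}m(dW)\;p^S_{\beta+N}(dZ|W).
$$

The posterior is therefore $p^S_{\beta+N}(\cdot|W)$. By Lemma 1, the fidelity conditional on any $W$ is $\int|\langle0|Z\rangle|^{2M}p^S_{\beta+N}(dZ)=\Phi(\beta+N)$. ∎

Together with Theorem 1, this proves (3a).

## Appendix C. Proof of Eq. (3b): uniformly displaced states

*Achievability.* Fix $x$ and $W$, and consider the strategy of case (b). By (A1), the displacement measurement has a Gaussian outcome density with $N$ times the exponent in (A1). The fidelity with the target is $|\langle Z|W\rangle|^{2M}$ times a Gaussian with $M$ times that exponent. Integrating over $v$ gives

$$
\Big(\frac N{N+M}\Big)^n|\langle Z|W\rangle|^{2M},
$$

independently of $\alpha$. The average of $|\langle Z|W\rangle|^{2M}$ is $\Phi(\beta+N-1)$. This follows from Theorem 2 with $N-1$ copies, or from (7) if $N=1$.

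*Optimality.* Let

$$
\Omega_\infty=\int\frac{d^{2n}\alpha}{\pi^n}\,p^S_\beta(dZ)\,|x\rangle\langle x|^{\otimes(N+M)} .
$$

Apply (12) to the inputs, and then mix its first block with the $M$ outputs so that one block carries all the displacement. The integral over $\alpha$ gives $(N+M)^{-n}I$ on that block. The other blocks carry $|Z\rangle^{\otimes(N-1)}\otimes|Z\rangle^{\otimes M}$, and we apply (A5) to them. The resulting bound acts nontrivially only on the $N-1$ undisplaced input blocks, which the second mixing does not touch. Undoing that mixing gives

$$
\Omega_\infty\le(N+M)^{-n}\,\Phi(\beta+N-1)\,(I\otimes\tau')\otimes I_{\rm out},\tag{C1}
$$

where $\tau'=\int|Z\rangle\langle Z|^{\otimes(N-1)}p^S_\beta(dZ)$ has unit trace.

Fix $\epsilon>0$. Let $\Xi$ project the first input block onto at most $k=\lfloor(1+\epsilon)NR^2\rfloor$ photons, so that its rank on that block is $\binom{k+n}{n}$. For fixed $Z$ and $|\alpha|\le R$, the photon number of $|\sqrt N\alpha,Z\rangle$ has mean at most $NR^2+O(1)$ and variance $O(R^2)$. By Chebyshev's inequality and dominated convergence in $Z$, applying $\Xi$ to the inputs changes the fidelity by $o(1)$ as $R\to\infty$, uniformly over strategies.

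The ball has volume $\pi^nR^{2n}/n!$, so (C1) gives

$$
\mathcal F\le\frac{n!}{R^{2n}}\sum_y{\rm Tr}[(\Xi P_y\Xi\otimes\varrho_y)\Omega_\infty]+o(1)\le\frac{n!}{R^{2n}}\binom{k+n}{n}\frac{\Phi(\beta+N-1)}{(N+M)^n}+o(1).
$$

Letting $R\to\infty$ and then $\epsilon\to0$ proves (3b). ∎

## Appendix D. Proof of Eq. (3c): the strict inequality

We use the notation of Appendix A.

**Lemma 3.** *If a nonzero product vector $\varphi_0\otimes\chi_0$ lies in the range of $\Pi$, then $\varphi_0\propto K(\cdot,x')$ for some Gaussian state $x'$.*

**Proof.** Polynomials in $(\bar Z,\bar u)$ belong to $\mathcal B$ and $\mathcal B'$. Indeed, $Z$ is bounded, and given $Z$ the vector $u$ is normal with covariance bounded uniformly in $Z$. Polynomials are also dense, as one sees by expanding in eigenfunctions of the phase rotations.

Write $\varphi_0\otimes\chi_0=\mu^\dagger\xi$ and $\ell=\langle\xi,\cdot\rangle$. Then

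$$
\ell(\varphi\chi)=\langle\varphi_0,\varphi\rangle\langle\chi_0,\chi\rangle .
$$

Taking $\chi=1$ and using density shows that $\langle\chi_0,1\rangle\neq0$, since $\xi\ne0$. Therefore

$$
\ell(\varphi\chi)=\ell(\varphi)\,\frac{\langle\chi_0,\chi\rangle}{\langle\chi_0,1\rangle}.
$$

The space $\mathcal H_M$ contains $\bar u_i$ and $\bar Z_{ij}+\bar u_i\bar u_j$, which come from one- and two-photon states. These functions generate the polynomial algebra. So on polynomials, $\ell$ is a nonzero multiple of evaluation at some point $x'=(Z',u')$, with $Z'$ symmetric.

For each unit vector $e\in\mathbb C^n$, the powers $(e\cdot\bar Ze)^k$ tend to zero in $\mathcal B'$ by dominated convergence. Thus $|e\cdot\bar Z'e|<1$ for all such $e$, and $\|Z'\|<1$ by the Takagi decomposition. Finally, $\langle\varphi_0,\cdot\rangle$ is proportional to $\ell$ on polynomials, so $\varphi_0\propto K(\cdot,x')$. ∎

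**Theorem 3.** *For all $n,N,M\ge1$ and $\lambda,\beta>0$, one has $\mathcal F^G_{\rm det}<\mathcal F^G_{\rm prob}$.*

**Proof.** A deterministic strategy defines the separable state $\omega=\sum_yTP_yT^\dagger\otimes\varrho_y$ on $\mathcal B\otimes\mathcal H_M$. Its first marginal is $TT^\dagger$, and by (A5) its fidelity is $\mathcal F_*{\rm Tr}[\omega\Pi]$. Suppose that a sequence of strategies has ${\rm Tr}[\omega_j\Pi]\to1$.

*Step 1: passing to a limit.* For $\varphi\in\mathcal B$ and an orthonormal basis $\chi_l$ of $\mathcal H_M$, Eq. (A4) gives

$$
\sum_l\|\varphi\chi_l\|^2_{\mathcal B'}=\int|\varphi|^2(x|x)^M\,dp^G_{\lambda+N+M,\beta+N+M}=\frac{\|\varphi\|^2}{\mathcal F_*} .
$$

Hence $\Pi_\Xi=(\Xi\otimes I)\Pi(\Xi\otimes I)$ is trace class for every finite-rank projector $\Xi$ on $\mathcal B$. Choose $\Xi$ with ${\rm Tr}[TT^\dagger(1-\Xi)]\le\epsilon$. Then ${\rm Tr}[\omega_j\Pi_\Xi]\ge{\rm Tr}[\omega_j\Pi]-2\sqrt\epsilon$.

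Pass to a subsequence that converges against all compact operators to some $\omega\ge0$ with ${\rm Tr}\,\omega\le1$. We get ${\rm Tr}\,\omega\ge{\rm Tr}[\omega\Pi_\Xi]\ge1-2\sqrt\epsilon$ for every $\epsilon$, so $\omega$ is a state. Weak convergence of states to a state implies convergence in trace norm [16]. Thus $\omega$ is separable, has first marginal $TT^\dagger$, and satisfies ${\rm Tr}[\omega\Pi]=1$.

*Step 2: the prior is a mixture of posteriors.* Every separable state is an integral of pure product states against a probability measure [17]. For $\omega$, almost all of these lie in the range of $\Pi$. By Lemma 3, $TT^\dagger$ is an average of the projectors onto the vectors $K(\cdot,x')$, with respect to some probability measure $m_0(dx')$. Taking the expectation value in the vector $K(\cdot,x)$ gives

$$
c_N(x|x)^N=\int\frac{|K(x,x')|^2}{K(x',x')}\,m_0(dx').
$$

By (A4), the densities then satisfy, at every point $x$,

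$$
p^G_{\lambda,\beta}(x)=\int p^G_{\lambda+N,\beta+N}(x|x')\,m_0(dx').\tag{D1}
$$

*Step 3: no such mixture exists.* Set $Z=0$ in (D1). By (A3), the centred normal law with covariance $I/2\lambda$ is a mixture of normal laws with covariances $(I+V_{Z'})/4(\lambda+N)$. The mixing measure has a strictly positive density with respect to $m_0$.

Fix a real unit vector $e$, and let $v$ and $v(x')$ be the corresponding variances along $e$. Average the moment generating functions at $te$ and $-te$, and use $\cosh\ge1$. This gives $e^{t^2v/2}\ge\mathbb E\,e^{t^2v(x')/2}$ for all real $t$, so $v(x')\le v$ almost surely. Using a countable dense set of directions, we obtain $V_{Z'}\le(1+2N/\lambda)I$ almost surely. Hence $\|Z'\|\le r_0$ almost surely, for some $r_0<1$.

Now integrate (D1) over $\alpha$. Since $|\det(1-\bar ZZ')|\ge(1-r_0)^n$ and $h(Z')\le1$,

$$
p^S_\beta(Z)=\int p^S_{\beta+N}(Z|Z')\,m_0(dx')\le(1-r_0)^{-2n\sigma}\,p^S_{\beta+N}(Z).
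$$

This is impossible, because $p^S_\beta/p^S_{\beta+N}\propto h^{-N/2}$ is unbounded. ∎

## Appendix E. Proof of Eqs. (4) and (5): broad squeezing distributions

Here $N=M=1$.

**Lemma 4.** *Let $n=1$ and $Z=e^{i\theta}\tanh s$. Even if $s$ is revealed, the fidelity of a deterministic strategy, averaged over $\theta$ and $\alpha$, satisfies*

$$
\mathcal F(s)\le2\Big(\frac{1+\lambda}{\cosh s}\Big)^{1/4}.
$$

**Proof.** Put $g=1+1/\lambda$. By (A3), the input averaged over $\alpha$ is a centred Gaussian state $\tau_\theta$. Its covariance matrix has eigenvalues $v_\pm=ge^{\pm2s}+g-1$, and its axes are rotated by $\theta/2$.

The quantum Fisher information of such a state for its rotation angle is $(v_+-v_-)^2/(1+v_+v_-)$ [18]. For the parameter $\theta$ it is therefore

$$
\frac{(v_+-v_-)^2}{4(1+v_+v_-)}=\frac{4g^2\sinh^2s\,\cosh^2s}{2+4g(g-1)\cosh^2s}\le(1+\lambda)\sinh^2s=:L^2 .
$$

Let $P(y|\theta)={\rm Tr}[P_y\tau_\theta]$, and let $P(y)$ be its mean over $\theta$. The classical Fisher information is at most the quantum one [19], so the Cauchy–Schwarz inequality gives $\sum_y|\partial_\theta P(y|\theta)|\le L$. The maximum of a periodic function exceeds its mean by at most half its total variation. Hence

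$$
\sum_y\max_\theta P(y|\theta)\le1+\pi L .\tag{E1}
$$

Let $\bar\rho_y$ be the average input state conditional on the outcome $y$. Bob's conditional fidelity is at most $\|\bar\rho_y\|\le({\rm Tr}\,\bar\rho_y^2)^{1/2}$. If $x,x'$ are drawn independently from the posterior, then (A1) gives

$$
{\rm Tr}\,\bar\rho_y^2=\mathbb E|\langle x|x'\rangle|^2\le\mathbb E|\langle Z|Z'\rangle|^2\le w(s)\,\frac{\max_\theta P(y|\theta)}{P(y)} .\tag{E2}
$$

Here $w(s)$ is the mean of $|\langle Z|Z'\rangle|^2$ over a uniform relative phase. Using $(1/2)_k/k!\le(\pi k)^{-1/2}$ for $k\ge1$,

$$
w(s)=\frac1{\cosh^2s}\sum_{k\ge0}\Big[\frac{(1/2)_k}{k!}\Big]^2\tanh^{4k}s\le\frac{1+\frac2\pi\ln\cosh s}{\cosh^2s}.
$$

By (E1), (E2) and concavity of the square root, $\mathcal F(s)^2\le(1+\pi L)\,w(s)$. Now

$$
1+\pi L\le\sqrt{1+\pi^2}\,\sqrt{1+\lambda}\,\cosh s,\qquad 1+\tfrac2\pi t\le1.03\,e^{t/2}\quad(t\ge0).
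$$

Since $1.03\sqrt{1+\pi^2}<4$, we get $\mathcal F(s)^2\le4\sqrt{(1+\lambda)/\cosh s}$. ∎

**Proof of Eq. (4).** By unitary invariance, the prior can be sampled as

$$
Z=U\,{\rm diag}(e^{i\theta}\tanh s_1,\tanh s_2,\dots,\tanh s_n)\,U^T .
$$

Here $s_1$ is the largest squeezing degree, and $U$ and $\theta$ are uniform and independent of each other and of the $s_j$. In the modes defined by $U$, the state and the conditional law of $\alpha$ both factorize.

Reveal $U$, all the $s_j$, and the displacements of modes $2,\dots,n$. Test only mode 1. Neither change can lower the optimal fidelity, and what remains is the problem of Lemma 4 with $s=s_1$.

Put $\zeta=-\frac12\ln h(Z)=\sum_j\ln\cosh s_j$, so that $\ln\cosh s_1\ge\zeta/n$. By (7),

$$
\mathbb E\,e^{-t\zeta}=\frac{J(\beta+t)}{J(\beta)}=\prod_{i\le j}\frac{\beta+i+j-2}{\beta+t+i+j-2}.
$$

Thus $\zeta$ is distributed as a sum of independent exponential variables, one of which has rate $\beta$. Keeping only that one, whose density is at most $\beta$, gives

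$$
\mathcal F^G_{\rm det}\le\beta\int_0^\infty\min\big\{1,\,2(1+\lambda)^{1/4}e^{-t/4n}\big\}\,dt=n\beta\,[\,4+\ln16+\ln(1+\lambda)\,].
$$

Since $4+\ln16<7$, this proves (4). ∎

**Proof of Eq. (5).** Let $n=1$. The upper bound follows from (4) and $\mathcal F\le1$, because $7+\ln(1+\lambda)\le12\ln(2+\lambda)$.

For $\lambda\le e^{10}$, the lower bound follows from the first inequality in (3c):

$$
\mathcal F^G_{\rm det}\ge\frac\beta{2(1+\beta)}\ge\frac14\min\{1,\beta\}\ge\frac1{41}\min\{1,\beta\ln(2+\lambda)\}.
$$

For $\lambda>e^{10}$, put $\beta'=\max\{\beta,8/\ln\lambda\}$. Apply the strategy of Theorem 2 with parameter $\beta'$ to the ensemble $p^G_{\lambda,\beta'}$. On undisplaced inputs its average fidelity exceeds $1/2$.

The fidelity on input $x$ is the expectation value in $|x\rangle^{\otimes2}$ of the operator $\sum_yP_y\otimes\varrho_y$, which lies between $0$ and $I$. The displacement therefore changes it by at most

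$$
\big(1-|\langle Z|x\rangle|^4\big)^{1/2}\le\big(2\,\delta\cdot V_Z^{-1}\delta\big)^{1/2},
$$

where $\delta$ collects the real and imaginary parts of $\alpha$. By (A3), $\mathbb E[\delta\cdot V_Z^{-1}\delta\mid Z]=\cosh^2s/\lambda$. The event $\cosh s>\lambda^{1/4}$ has probability $\lambda^{-\beta'/4}\le e^{-2}$. Hence the average fidelity is at least

$$
\tfrac12-e^{-2}-\sqrt2\,\lambda^{-1/4}>\tfrac15 .
$$

Finally, $p^G_{\lambda,\beta}\ge(\beta/\beta')\,p^G_{\lambda,\beta'}$ pointwise. On the original ensemble the same strategy therefore achieves at least

$$
\frac{\beta}{5\beta'}=\frac15\min\Big\{1,\frac{\beta\ln\lambda}8\Big\}\ge\frac1{41}\min\{1,\beta\ln(2+\lambda)\}.\qquad∎
$$
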